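\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MV}{\mathcal{M}_V}
\newcommand{\coinf}{C_0^\infty(\RR^n)}

\begin{document}

\title[Pointwise bounds for Schr\"odinger operators]{Maximal inequalities and Riesz transforms for Schr\"odinger operators by pointwise bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Auscher and Ben Ali on Schr\"odinger operators $-\Delta+V$ with reverse H\"older potentials, in all dimensions and for the full ranges of exponents. The $L^p$ maximal inequality comes from a pointwise bound for $(-\Delta+V)^{-1}V$ by a weighted Hardy--Littlewood maximal operator. The estimates for the square root come from the same bound and from the fact that $(-\Delta+V)^{1/2}-(-\Delta)^{1/2}$ has a nonnegative kernel.
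\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Consider the operator $H=-\Delta+V$ on $\RR^n$, $n\ge1$, with a locally integrable potential $V\ge0$. Its $L^p$ maximal inequality is the a priori estimate
\begin{equation}\label{eq:max}
\|\Delta u\|_p+\|Vu\|_p\le C\|-\Delta u+Vu\|_p,\qquad u\in\coinf .
\end{equation}
For $p=1$ no further hypothesis is needed. For $p>1$, Auscher and Ben Ali \cite{AB} found the following sufficient condition.

\begin{theo}\label{th:1}
Suppose $V\in B_q$, where $1<q\le\infty$. There is $\ep>0$, depending only on $V$, such that \eqref{eq:max} holds whenever $1<p<q+\ep$.
\end{theo}

Here $V\in B_q$ means that $V\in L^q_{loc}$, that $V>0$ almost everywhere, and that
$$
(\av_QV^q)^{1/q}\le C\av_QV\quad\text{for all cubes }Q,
$$
with the usual change if $q=\infty$. We write $\av_Q$ for the mean over $Q$, and call the best $C$ the $B_q$ constant of $V$. The union of the classes $B_q$, $q>1$, is $A_\infty$.

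The case $n\ge3$, $q\ge n/2$ is due to Shen \cite{Sh1}, who used an auxiliary function and decay estimates for the fundamental solution. To reach all $q>1$, the proof in \cite{AB} first develops an $L^1$ theory for $H^{-1}$. It then derives a weighted mean value inequality from the Fefferman--Stein inequality for small powers of subharmonic functions, and concludes with the extrapolation theorem of \cite{Sh2,AM}. The extensions in \cite{BB,Be} follow the same scheme; see \cite{ALLOR} for a recent version for systems.

Our proof replaces these steps by one inequality,
\begin{equation}\label{eq:pointwise}
|H^{-1}(Vg)(x)|\le C\,\MV g(x),\qquad
\MV g(x)=\sup_Q\frac1{V(Q)}\int_Q|g|V,
\end{equation}
where $V(Q)=\int_QV$ and $Q$ runs over the cubes centred at $x$. It needs only the ordinary mean value inequality and two standard properties of $A_\infty$ weights. Theorem \ref{th:1} follows by H\"older's inequality and the Hardy--Littlewood theorem. For $n\ge3$ and $q\ge n/2$, pointwise bounds for $H^{-1}V$ by maximal functions are known, as consequences of Shen's decay estimates; see \cite{KS,BHQ}. No decay estimate of this kind is used here.

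The second theorem of \cite{AB} concerns the square root of $H$, defined through the quadratic form. Put $q^*=qn/(n-q)$ if $q<n$, and $q^*=\infty$ if $q\ge n$.

\begin{theo}\label{th:2}
Suppose $V\in B_q$, where $1<q\le\infty$. There is $\ep>0$, depending only on $V$, such that the following estimates hold for $u\in\coinf$.
\begin{enumerate}
\item $\|\nabla u\|_p+\|V^{1/2}u\|_p\le C\|H^{1/2}u\|_p$ for $1<p<2(q+\ep)$.
\item $\|H^{1/2}u\|_p\le C(\|\nabla u\|_p+\|V^{1/2}u\|_p)$ for $1<p<2$, and
$$\|H^{1/2}u\|_{1,\infty}\le C(\|\nabla u\|_1+\|V^{1/2}u\|_1).$$
\item $\|\nabla u\|_p\le C\|H^{1/2}u\|_p$ for $1<p<q^*+\ep$.
\end{enumerate}
\end{theo}

Item 2 thus covers every $V\in A_\infty$. Item 3 is stated in \cite{AB} for $q\ge n/2$, since it is contained in item 1 otherwise. Items 1 and 3 go back to \cite{Sh1} when $n\ge3$ and $q\ge n/2$. The proof in \cite{AB} uses complex interpolation with imaginary powers, a Calder\'on--Zygmund decomposition adapted to $V$, Littlewood--Paley estimates, an improved Fefferman--Phong inequality, and reverse H\"older inequalities for gradients of solutions. We need none of these. Our tools, and their sources, are the following.

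\smallskip
1) A bound for the radial majorant of a subharmonic function, which gives \eqref{eq:pointwise}. The idea of playing subharmonicity against the $A_\infty$ condition comes from \cite{AB}, where the corresponding lemma is credited to Buckley. Passing from a radial majorant to a maximal function is classical \cite[Chapter III]{St}.

2) The positivity of the kernel of $H^{1/2}-(-\Delta)^{1/2}$. Dziuba\'nski \cite{Dz} used it to bound $\nabla H^{-1/2}$ for $p\le2$; see also \cite{Ou}. We combine it with a covering of level sets, as in the boxing inequality \cite{Gu,MZ}.

3) Hedberg's splitting of a potential \cite{He}, for the term $V^{1/2}u$.

4) Inequality \eqref{eq:pointwise} in $n+1$ variables, for item 3.

\smallskip
Theorem \ref{th:1} is proved in Sections \ref{sec:maj} and \ref{sec:max}, and Theorem \ref{th:2} in Sections \ref{sec:rev} and \ref{sec:riesz}. The facts about weights that we use are recalled in Section \ref{sec:w}. One of them is Gehring's lemma, by which it suffices to prove both theorems with $q<\infty$ and $\ep=0$. \emph{From now on $1<q<\infty$ and $V\in B_q$.} Constants depend only on $n$, the exponents and the $B_q$ constant of $V$, unless a subscript indicates otherwise.

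For a point $x$, $|x|$ is the maximum norm, and $Q(x,r)=\{y:|y-x|<r\}$. The concentric dilate of a cube $Q$ is $\lambda Q$. We write $M$ for the uncentred maximal operator over open cubes, and $M_sg=(M|g|^s)^{1/s}$. This operator is bounded on $L^p$ for $s<p\le\infty$.

\section{A radial majorant for subharmonic functions}\label{sec:maj}

We use two standard properties of $V$ (see Section \ref{sec:w}). There is $\theta>0$ such that, for all cubes $Q$ and all $\delta>0$,
\begin{gather}
V(2Q)\le CV(Q),\label{eq:doub}\\
|\{x\in Q: V(x)\le\delta\av_QV\}|\le C\delta^\theta|Q|.\label{eq:small}
\end{gather}

\begin{lem}\label{lem:maj}
Let $h\ge0$ be continuous and subharmonic on $\RR^n\setminus\{0\}$, and set $h^*(z)=\sup_{|y|\ge|z|}h(y)$. If $\int h^*V<\infty$, then
$$
\int h^*V\le C\int hV .
$$
\end{lem}

\begin{proof}
Let $z\ne0$ and $Q=Q(z,|z|/2)$. Subharmonicity gives $h(z)\le C\av_Qh$. On the part of $Q$ where $V\le\delta\av_QV$, bound $h$ by $h^*(z/2)$. On the rest, bound it by $hV/(\delta\av_QV)$. By \eqref{eq:small},
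$$
h(z)\le C\delta^\theta h^*(z/2)+\frac{C}{\delta V(Q)}\int_QhV .
$$
If $y\in Q$, then $|z|<2|y|$ and $Q(0,2|y|)\subset8Q$. So \eqref{eq:doub} gives
$$
h(z)\le C\delta^\theta h^*(z/2)+\frac C\delta\int_{2|y|>|z|}\frac{h(y)V(y)}{V(Q(0,2|y|))}\,dy .
$$
The right side is a nonincreasing function of $|z|$, so it also bounds $h^*(z)$. Multiply by $V(z)$ and integrate. By Fubini's theorem,
$$
\int h^*V\le C\delta^\theta\int h^*(z/2)V(z)\,dz+\frac C\delta\int hV .
$$
Up to null sets, the sets $\{h^*>t\}$ are cubes centred at $0$, and the sets $\{h^*(\cdot/2)>t\}$ are their doubles. Hence $\int h^*(z/2)V(z)\,dz\le C\int h^*V$ by \eqref{eq:doub}. For small $\delta$, this term is absorbed by the left side.
\end{proof}

\section{$L^p$ maximal inequalities}\label{sec:max}

Call $V$ \emph{truncated} if $\kappa\le V\le\Lambda$ for some $0<\kappa\le\Lambda<\infty$. These bounds never enter the constants. For such $V$, the Green function is elementary. Let $\Gamma_\lambda$ denote both the operator $(\lambda-\Delta)^{-1}$ and its convolution kernel. This kernel is positive, radially decreasing, smooth off $0$, and has integral $1/\lambda$. With $W=\Lambda-V$, we have
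$$
H^{-1}=\sum_{k\ge0}\Gamma_\Lambda(W\Gamma_\Lambda)^k .
$$
Replacing $W$ by $\Lambda-\kappa$ increases the kernel of each term and gives the series for $\Gamma_\kappa$. So $H^{-1}$ has a symmetric kernel $G$, and for each $x$ the function $G_x=G(x,\cdot)$ satisfies
$$
0\le G_x\le\Gamma_\kappa(\cdot-x),\qquad G_x=\Gamma_\Lambda(\cdot-x)+\Gamma_\Lambda*(WG_x).
$$
This equation shows that, away from $x$, $G_x$ is continuous and $\Delta G_x=VG_x\ge0$. Integrating it over $\RR^n$ gives
\begin{equation}\label{eq:mass}
\int G_xV=1 .
\end{equation}
We set $H^{-1}f(x)=\int G_xf$ at every point $x$. If $f$ is bounded, then $H^{-1}f=\Gamma_\Lambda*(f+WH^{-1}f)$ is continuous.

\begin{pro}\label{pro:main}
If $V$ is truncated, then \eqref{eq:pointwise} holds at every point, and
\begin{equation}\label{eq:VH}
\|VH^{-1}f\|_p\le C\|f\|_p,\qquad 1\le p<q .
\end{equation}
\end{pro}

\begin{proof}
By translation we may take $x=0$. Put $h=G_0$. Since $h\le\Gamma_\kappa$ and $V$ is bounded, $\int h^*V<\infty$. The sets $\{h^*>t\}$ are cubes centred at $0$, so
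$$
\int h|g|V\le\int_0^\infty\!\!\int_{\{h^*>t\}}|g|V\,dy\,dt\le\MV g(0)\int h^*V\le C\MV g(0),
$$
by Lemma \ref{lem:maj} and \eqref{eq:mass}. This is \eqref{eq:pointwise}.

H\"older's inequality and the $B_q$ condition give
\begin{equation}\label{eq:holder}
\frac1{V(Q)}\int_Q|g|V\le C\big(\av_Q|g|^{q'}\big)^{1/q'},
\end{equation}
hence $\MV g\le CM_{q'}g$. For $g\ge0$, the symmetry of $G$ now yields
$$
\int V|H^{-1}f|\,g\le\int|f|\,H^{-1}(Vg)\le C\int|f|\,M_{q'}g\le C\|f\|_p\|g\|_{p'},
$$
because $p'>q'$. This proves \eqref{eq:VH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Let $1<p<q$ and $u\in\coinf$. The truncated potentials
$$
V_{\kappa,N}=\min(V,N)+\kappa,\qquad \kappa,N>0,
$$
have uniformly bounded $B_q$ constants (Lemma \ref{lem:trunc}). So \eqref{eq:VH} gives
$$
\|V_{\kappa,N}u\|_p\le C\|-\Delta u+V_{\kappa,N}u\|_p
$$
with $C$ independent of $\kappa$ and $N$. As $N\to\infty$ and $\kappa\to0$, $V_{\kappa,N}u$ tends to $Vu$ in $L^p$. This bounds $\|Vu\|_p$, and the bound for $\|\Delta u\|_p$ follows by subtraction.
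\end{proof}

\section{Reverse Riesz transforms}\label{sec:rev}

In this section $V$ need not be truncated. Write $A=(-\Delta)^{1/2}$. The classical Riesz transforms are bounded on $L^p$ and of weak type $(1,1)$ \cite{St}, so
\begin{equation}\label{eq:classical}
\|Au\|_p\sim\|\nabla u\|_p\quad(1<p<\infty),\qquad \|Au\|_{1,\infty}\le C\|\nabla u\|_1 .
\end{equation}
Let $X_t$ be Brownian motion with generator $\Delta$, started at $x$. The Feynman--Kac formula \cite[Theorem 6.2]{Si}, valid for all $0\le V\in L^1_{loc}$, reads
\begin{equation}\label{eq:FK}
e^{-tH}f(x)=\mathbb E\big[e^{-\int_0^tV(X_\tau)\,d\tau}f(X_t)\big].
\end{equation}
Thus $e^{-tH}$ and $e^{t\Delta}-e^{-tH}$ preserve positivity. Since $1-e^{-a}\le\min(1,a)$, we also have
\begin{equation}\label{eq:diff}
(e^{t\Delta}-e^{-tH})f\le\min\Big(1,\int_0^te^{\tau\Delta}V\,d\tau\Big)\quad\text{if }0\le f\le1 .
\end{equation}
For $f\ge0$, define
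$$
Df=\int_0^\infty(e^{t\Delta}-e^{-tH})f\,\frac{dt}{t^{3/2}}\in[0,\infty].
$$
The identity $2\sqrt{\pi\lambda}=\int_0^\infty(1-e^{-t\lambda})t^{-3/2}dt$ and the spectral theorem give
\begin{equation}\label{eq:D}
|H^{1/2}u-Au|\le D|u|\quad\text{a.e.},\qquad u\in\coinf .
\end{equation}

\begin{pro}\label{pro:D}
Let $1\le p<2q$ and $\eta>0$. For all $u\in\coinf$,
$$
\big\|D|u|\big\|_p\le\eta\|\nabla u\|_p+C_\eta\|V^{1/2}u\|_p .
$$
\end{pro}

Item 2 of Theorem \ref{th:2} is immediate from this proposition with $\eta=1$, together with \eqref{eq:classical} and \eqref{eq:D}. The small factor $\eta$ will serve for item 1. We first test $D$ on cubes. Put $s=(2q)'$.

\begin{lem}\label{lem:cube}
Let $Q=Q(x_0,r)$, $K\ge2$ and $g\ge0$. Then, with $C$ independent of $K$,
$$
\int g\,D\one_Q\le\Big(\frac C{Kr}+C_K(\av_QV)^{1/2}\Big)|Q|\inf_QM_sg .
$$
\end{lem}

\begin{proof}
Put $R=Kr$ and $m=M(V\one_{2KQ})$. We claim that
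\begin{equation}\label{eq:cube}
D\one_Q(x)\le\frac{C|Q|}{(R+|x-x_0|)^{n+1}}+C\,m(x)^{1/2}\one_{KQ}(x).
\end{equation}
For $x\notin KQ$, discard $e^{-tH}$ and integrate the heat kernel in $t$. This gives the first term.

Let $x\in KQ$. The times $t>R^2$ contribute at most $C|Q|R^{-n-1}$, since $e^{t\Delta}\one_Q\le|Q|t^{-n/2}$. For $\tau\le R^2$, $j\ge1$ and $y\notin2^jKQ$, the heat kernel of $e^{\tau\Delta}$ at $x-y$ is at most $CR^{-n}e^{-c4^j}$. By \eqref{eq:doub},
$$
e^{\tau\Delta}V(x)\le Cm(x)+CR^{-n}\sum_{j\ge1}e^{-c4^j}V(2^{j+1}KQ)\le Cm(x)+C\av_{KQ}V\le Cm(x).
$$
By \eqref{eq:diff}, the times $t\le R^2$ therefore contribute at most
$$
\int_0^\infty\min(1,Ct\,m(x))\,t^{-3/2}dt\le Cm(x)^{1/2}.
$$
This proves \eqref{eq:cube}.

Now integrate \eqref{eq:cube} against $g$. Summing over dyadic annuli, the first term gives at most $C|Q|R^{-1}\inf_QMg$, and $Mg\le M_sg$. By H\"older's inequality, the second gives at most $C\|m\|_q^{1/2}|KQ|^{1/s}\inf_QM_sg$. Finally, the maximal theorem, the $B_q$ condition and \eqref{eq:doub} give $\|m\|_q\le C_K|Q|^{1/q}\av_QV$.
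\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:D}]
By Sard's theorem, for almost every $\lambda>0$ the bounded open set $E=\{|u|>\lambda\}$ has smooth boundary. Let $Q_j$ be the maximal dyadic cubes with $|E\cap Q_j|>2^{-n-1}|Q_j|$. We take them open, of side $2r_j$. They are disjoint and cover $E$ up to a null set, and $|E\cap Q_j|\le|Q_j|/2$ by maximality.

Let $\sigma$ be $(n-1)$-dimensional Hausdorff measure. The relative isoperimetric inequality in a cube $Q$ of side $2r$ states that $\min(|Q\cap E|,|Q\setminus E|)\le Cr\,\sigma(Q\cap\partial E)$; see \cite[Chapter 3]{AFP}. Hence
$$
|Q_j|/r_j\le C\sigma(Q_j\cap\partial E).
$$
By \eqref{eq:small} with a fixed small $\delta$, we have $V>\delta\av_{Q_j}V$ on a subset of $E\cap Q_j$ of measure at least $2^{-n-2}|Q_j|$. Hence
$$
|Q_j|(\av_{Q_j}V)^{1/2}\le C\int_{E\cap Q_j}V^{1/2}.
$$
Since $D\one_E\le\sum_jD\one_{Q_j}$, Lemma \ref{lem:cube} gives, for $g\ge0$,
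$$
\int g\,D\one_E\le\frac CK\int_{\partial E}M_sg\,d\sigma+C_K\int_EV^{1/2}M_sg .
$$
Integrate in $\lambda$. We use $|u|=\int_0^\infty\one_{\{|u|>\lambda\}}d\lambda$ and the coarea formula, in the form
$$
\int_0^\infty\int_{\{|u|=\lambda\}}\varphi\,d\sigma\,d\lambda\le\int\varphi|\nabla u|\qquad(\varphi\ge0\text{ Borel}).
$$
The result is
$$
\int g\,D|u|\le\int\Big(\frac CK|\nabla u|+C_KV^{1/2}|u|\Big)M_sg .
$$
Since $s<p'\le\infty$, we have $\|M_sg\|_{p'}\le C\|g\|_{p'}$. Apply H\"older's inequality and take $K$ large.
\end{proof}

\section{Riesz transforms}\label{sec:riesz}

\subsection{A reduction}
Items 1 and 3 of Theorem \ref{th:2} follow from two estimates for truncated potentials.

\begin{pro}\label{pro:V}
If $V$ is truncated and $1<p<2q$, then $\|V^{1/2}H^{-1/2}f\|_p\le C\|f\|_p$ for all $f\in L^2\cap L^p$.
\end{pro}

\begin{pro}\label{pro:grad}
If $V$ is truncated and $1<p<q^*$, then $\|\nabla H^{-1/2}f\|_p\le C\|f\|_p$ for all $f\in L^2\cap L^p$.
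\end{pro}

Assume these for the moment. Let $V\in B_q$ be arbitrary, $u\in\coinf$ and $f=H^{1/2}u\in L^2$. We may suppose that $f\in L^p$. Put $H_{\kappa,N}=-\Delta+V_{\kappa,N}$. By \eqref{eq:FK} and dominated convergence,
$$
H_{\kappa,N}^{-1/2}f=\frac1{\sqrt\pi}\int_0^\infty e^{-tH_{\kappa,N}}f\,\frac{dt}{\sqrt t}\longrightarrow(H+\kappa)^{-1/2}f
$$
in $L^2$ as $N\to\infty$. As $H$ is injective, $(H+\kappa)^{-1/2}f\to u$ in $L^2$ when $\kappa\to0$. So there are $\kappa_j\to0$ and $N_j\to\infty$ such that $H_{\kappa_j,N_j}^{-1/2}f\to u$ in $L^2$ and almost everywhere.

Proposition \ref{pro:grad} and weak compactness in $L^p$ now give item 3. Proposition \ref{pro:V} and Fatou's lemma give
$$
\|V^{1/2}u\|_p\le C\|H^{1/2}u\|_p,\qquad 1<p<2q .
$$
In the same range, \eqref{eq:classical}, \eqref{eq:D} and Proposition \ref{pro:D} give
$$
\|\nabla u\|_p\le C\|H^{1/2}u\|_p+C\eta\|\nabla u\|_p+C_\eta\|V^{1/2}u\|_p .
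$$
Taking $\eta$ small proves item 1.

\subsection{Proof of Proposition \ref{pro:V}}
We may assume $f\ge0$. Choose $a$ with $\max(1,p/q)<a<\min(2,p)$. By \eqref{eq:FK}, we have both $e^{-tH}f\le CMf$ and $(e^{-tH}f)^a\le e^{-tH}(f^a)$. Use the first bound for $t<T$, and the second with H\"older's inequality for $t>T$. Since $a'>2$,
$$
H^{-1/2}f=\frac1{\sqrt\pi}\int_0^\infty e^{-tH}f\,\frac{dt}{\sqrt t}\le CT^{1/2}Mf+CT^{1/2-1/a}\big(H^{-1}(f^a)\big)^{1/a}.
$$
At the point $x$, take $T=1/V(x)$. Then
$$
V^{1/2}H^{-1/2}f\le CMf+C\big(VH^{-1}(f^a)\big)^{1/a}.
$$
As $1<p/a<q$, the maximal theorem and \eqref{eq:VH} finish the proof. \qed

\subsection{Proof of Proposition \ref{pro:grad}}
Since $1/p'<1/q'+1/n$, we can choose $s$ with
$$
1<s<\min(p',q'),\qquad\gamma=n(1/s-1/q')<1 .
$$
Let $g$ be a Schwartz function with $\widehat g\in C_0^\infty(\RR^n\setminus\{0\})$, and let $\phi=H^{-1/2}Ag$. We shall prove that
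\begin{equation}\label{eq:goal}
|g-\phi|\le CM_sg\quad\text{a.e.}
\end{equation}
This gives $\|H^{-1/2}Ag\|_{p'}\le C\|g\|_{p'}$. Such functions $g$ are dense in $L^2\cap L^{p'}$. So $\|AH^{-1/2}f\|_p\le C\|f\|_p$ by duality, and the boundedness of the classical Riesz transforms gives the proposition.

Regard $V(x)$ as a potential on $\RR^{n+1}=\{(x,y)\}$. It is truncated and has the same $B_q$ constant. Let $\widetilde H=-\partial_y^2+H$ be its Schr\"odinger operator, and set
$$
\tilde g(\cdot,y)=e^{-|y|A}g,\qquad w(\cdot,y)=e^{-|y|A}g-e^{-|y|H^{1/2}}\phi .
$$
Both terms decay exponentially in $L^2(\RR^n)$ as $|y|\to\infty$, and $\tilde g$ is bounded. For $y\ne0$ we have $\widetilde Hw=V\tilde g$. There is no jump of $\partial_yw$ at $y=0$, because $Ag=H^{1/2}\phi$. So the equation holds on all of $\RR^{n+1}$, and $w=\widetilde H^{-1}(V\tilde g)$.

The right side is a continuous function, and $y\mapsto w(\cdot,y)$ is continuous in $L^2(\RR^n)$. We may therefore restrict to $y=0$, where $w=g-\phi$. Apply \eqref{eq:pointwise} in $\RR^{n+1}$ at the point $(x,0)$, and then \eqref{eq:holder} for each $y$. For almost every $x$,
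$$
|g-\phi|(x)\le C\sup_{r>0}\frac1r\int_0^r\big(\av_{Q(x,r)}|e^{-yA}g|^{q'}\big)^{1/q'}dy .
$$
Fix $Q=Q(x,r)$ and $0<y<r$. The operator $e^{-yA}$ is convolution with the Poisson kernel. Hence $|e^{-yA}(g\one_{(2Q)^c})|\le CMg(x)$ on $Q$, and Young's inequality gives
$$
\|e^{-yA}(g\one_{2Q})\|_{q'}\le Cy^{-\gamma}\|g\one_{2Q}\|_s .
$$
The integrand above is thus at most $C(r/y)^\gamma M_sg(x)$. Since $\gamma<1$, this proves \eqref{eq:goal}. \qed

\section{Some facts about reverse H\"older weights}\label{sec:w}

Let $V\in B_q$ with $1<q<\infty$. We have quoted two classical results, in which the constants depend only on $n$, $q$ and the $B_q$ constant of $V$. The first is Gehring's lemma \cite{Ge}: $V\in B_{q+\ep}$ for some $\ep>0$. The second is due to Coifman and Fefferman \cite{CF} (see also \cite[Section 7.3]{Gr}): there are $C,\theta>0$ such that
$$
\frac{|E|}{|Q|}\le C\Big(\frac{V(E)}{V(Q)}\Big)^\theta
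$$
for every cube $Q$ and every measurable $E\subset Q$. The choice $E=\frac12Q$ gives \eqref{eq:doub}. The choice $E=\{x\in Q:V(x)\le\delta\av_QV\}$, for which $V(E)\le\delta V(Q)$, gives \eqref{eq:small}.

\begin{lem}\label{lem:trunc}
The $B_q$ constant of $\min(V,N)+\kappa$ is bounded independently of $N,\kappa>0$.
\end{lem}

\begin{proof}
By \eqref{eq:small}, there is a fixed $\delta\in(0,1)$ such that $V>\delta\av_QV$ on at least half of each cube $Q$. Therefore
$$
\big(\av_Q\min(V,N)^q\big)^{1/q}\le C\min(\av_QV,N)\le\frac{2C}\delta\av_Q\min(V,N).
$$
By Minkowski's inequality, adding $\kappa$ does not increase the constant.
\end{proof}

\end{document}
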